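\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The structure of cubic graphs with total domatic number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{det-extremal} when the determinant and the permanent of its adjacency matrix agree up to sign. Choi, Kwon and Park showed that a connected cubic graph has total domatic number $1$ exactly when it is det-extremal, and they described the $3$-connected graphs with this property.

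We describe all connected cubic graphs with total domatic number $1$. They are built from two planar families, the Heawood graph and one quotient of the Heawood graph, by five explicit operations on signed graphs. Each of them, apart from the Heawood graph, contains two disjoint copies of the Heawood graph minus a vertex. We also determine their orders: a non-bipartite example on $n$ vertices exists if and only if $n=28$ or $n$ is even and at least $34$. The example on $28$ vertices is unique, and a smallest example containing a triangle has $34$ vertices.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} cubic graph, total domatic number, det-extremal graph, Pfaffian brace, signed graph

\smallskip
\noindent\textbf{2020 MSC:} 05C69, 05C75, 05C50, 05C22

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while \emph{multigraphs} may have loops and parallel edges. A \emph{digon} is a cycle of length $2$. The color classes of a bipartite multigraph are called black and white. We write $\HH$ for the Heawood graph and $\HH^-$ for $\HH$ with one vertex deleted.

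\subsection{Det-extremal graphs}

A graph with adjacency matrix $A$ is \emph{det-extremal} if $|\det A|=\per A$. The notion comes from P\'olya's permanent problem, which was solved by Robertson, Seymour and Thomas \cite{RST} and by McCuaig \cite{McP}. For $3$-connected cubic graphs the picture is complete. The next theorem is due to McCuaig \cite{McC} for bipartite graphs and to Choi, Kwon and Park \cite{CKP} in general. Vertex-sums are recalled in Definition~\ref{def:ops}.

\begin{theorem}[\cite{McC,CKP}]\label{thm:3conn}
The $3$-connected det-extremal cubic graphs are the graphs obtained from copies of $\HH$ by vertex-sums.
\end{theorem}

Funk, Jackson, Labbate and Sheehan studied the bipartite graphs of connectivity $2$ and found all possible orders in the bipartite case.

\begin{theorem}[{\cite[Theorem~5.1]{FJLS}}]\label{thm:fjls}
The orders of connected det-extremal cubic bipartite graphs are $14$, $26$, $38$, $42$, $44$, $50$ and all even integers from $54$ on.
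\end{theorem}

Theorem~\ref{thm:3conn} describes no non-bipartite graph, since all graphs in it are bipartite. It is shown in \cite{CKP} that a smallest connected non-bipartite det-extremal cubic graph has $28$ vertices, and that every connected det-extremal cubic graph has girth $3$, $5$ or $6$.

\subsection{The total domatic number}

A set of vertices is \emph{total dominating} if it contains a neighbor of every vertex. The \emph{total domatic number} $d_t(G)$ is the maximum number of disjoint sets of this kind. Characterizing the cubic graphs with $d_t(G)=1$ is a long-standing problem; see \cite{AMMY} and the account in \cite{CKP}.

Several conditions are known to force $d_t(G)\ge2$ in a connected cubic graph. Among them are being claw-free, having no induced cycle longer than $5$ \cite{DHH}, containing a $4$-cycle \cite{AAKSZ}, and being planar (Rotenberg, Rutschmann and Thomassen; see \cite{CKP}). Containing a triangle is not enough: Akbari, Azimian, Fazli Khani, Samimi and Zahiri \cite{AAKSZ} gave a counterexample with $60$ vertices and a bridge. The two topics are linked by the following theorem.

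\begin{theorem}[{\cite[Theorem~1.4]{CKP}}]\label{thm:ckp}
A connected cubic graph $G$ has $d_t(G)=1$ if and only if it is det-extremal.
\end{theorem}

With the algorithm of \cite{RST}, this gives a polynomial-time test. It leaves open what the graphs look like when they are not $3$-connected.

\subsection{Main results}

Our description passes through a slightly larger class of objects. A \emph{semi-edge} is an edge with a single end, and it contributes $1$ to the degree of that end. A \emph{link} is an edge with two distinct ends. By a \emph{pregraph} we always mean a cubic multigraph in which semi-edges are allowed and every edge $e$ has a sign $s(e)=\pm1$. A pregraph is \emph{bipartite} if it has no semi-edge and no odd cycle; a loop is an odd cycle. \emph{Switching} at a vertex changes the signs of the links at that vertex.

The sign of a closed walk is the product of the signs of its edges. A closed walk of even length $\ell$ is \emph{good} if its sign is $(-1)^{\ell/2+1}$. In a drawing, a semi-edge is an arc with a free tip. The length and the sign of a face are those of its boundary walk, in which a semi-edge counts once and a bridge counts twice.

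\begin{definition}\label{def:basic}
A connected pregraph is \emph{basic} if it is of one of the following types.
\begin{itemize}
\item[(B1)] It is drawn in the sphere, the number of semi-edges plus the number of odd faces is $0$ or $2$, and every even face is good.
\item[(B2)] It has a semi-edge, and it is drawn in a closed disc so that it meets the boundary exactly in the tips of its semi-edges. Without the semi-edges it is bipartite. The semi-edges at one color class are positive, those at the other class are negative, and every face that avoids the boundary is good.
\item[(B3)] It is $\HH$ with all edges positive, or it is $\HH'$ with all edges of the same sign. Here $\HH'$ is obtained from $K_4$ by subdividing the three edges at one vertex and adding a semi-edge at each new vertex.
\end{itemize}
\end{definition}

A \emph{rung} consists of a link $uv$, a semi-edge at $u$ and a semi-edge at $v$. Its \emph{unfolding} is the signed $4$-cycle $u_0u_1v_0v_1$ in which $u_0u_1$ and $v_0v_1$ have the signs of the semi-edges at $u$ and $v$, and the other two edges have the sign of the link. See Figure~\ref{fig:basic}.

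\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt},
 every label/.style={font=\footnotesize}]
\node[v] (c) at (0,0) {};
\foreach \a in {90,210,330}{
 \node[v] (s\a) at (\a:0.65) {};
 \node[v] (t\a) at (\a:1.7) {};
 \draw (c)--(s\a)--(t\a);
 \draw (s\a)--++({\a+90}:0.35);}
\draw (t90)--(t210)--(t330)--(t90);
\node[v,label=above:$u$] (u) at (3.6,0.8) {};
\node[v,label=above:$v$] (w) at (5.1,0.8) {};
\draw (3.6,0.2)--(u)--(w)--(5.1,0.2);
\node[v,label=above:$u_0$] (u0) at (7.3,0.8) {};
\node[v,label=above:$v_1$] (v1) at (8.8,0.8) {};
\node[v,label=below:$u_1$] (u1) at (7.3,-0.4) {};
\node[v,label=below:$v_0$] (v0) at (8.8,-0.4) {};
\draw (u0)--(u1)--(v0)--(v1)--(u0);
\end{tikzpicture}
\caption{The pregraph $\HH'$, a rung, and the unfolding of the rung}
\label{fig:basic}
\end{figure}

\begin{definition}\label{def:ops}
The following operations are applied to disjoint pregraphs.
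\begin{itemize}
\item[(O1)] \emph{Bridge-sum.} Let $G_1$ have a positive semi-edge at $u$ and $G_2$ a negative semi-edge at $v$. Replace these semi-edges by a positive link $uv$.
\item[(O2)] \emph{Vertex-sum.} Let $x$ be a vertex of $G_1$, and let $y$ be a vertex of a bipartite pregraph $B$ whose three edges are positive. Delete $y$ and its edges. Move the three edge-ends at $x$ to the three places so freed in $B-y$, in any order and keeping their signs, and delete $x$.
\item[(O3)] \emph{Trisum.} Let each of $G_1,G_2,G_3$ contain a copy of the same signed $4$-cycle, and let $G_2$ and $G_3$ be bipartite. Identify the three copies and delete the four edges of the cycle.
\item[(O4)] \emph{Rung-sum.} Let each of $G_1,G_2,G_3$ contain a copy of the same signed rung. Identify the three copies and delete the three edges of the rung.
\item[(O5)] \emph{Folded sum.} Let $G_1$ contain a rung on $u,v$, and let a bipartite pregraph $B$ contain a copy $u_0u_1v_0v_1$ of its unfolding. Delete the edges of the rung and of this copy. Then identify $u_0,u_1$ with $u$, and $v_0,v_1$ with $v$.
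\end{itemize}
Let $\cS$ be the smallest class of connected pregraphs that contains the basic ones, is closed under switching, and is closed under (O1)--(O5) whenever the result is connected.
\end{definition}

Our first result removes the connectivity assumption from Theorem~\ref{thm:3conn}.

\begin{theorem}\label{thm:main}
For a connected cubic graph $G$ the following are equivalent.
\begin{itemize}
\item[\rm(1)] $d_t(G)=1$.
\item[\rm(2)] $G$ is det-extremal.
\item[\rm(3)] $G$, with all edges positive, belongs to $\cS$.
\end{itemize}
\end{theorem}

Negative edges and semi-edges are not artifacts: every member of $\cS$ can be turned into a simple cubic graph with $d_t=1$ by local replacements (Remark~\ref{rem:realize}). Although $\cS$ contains many planar members, the Heawood graph cannot be avoided in the simple, all-positive ones.

\begin{theorem}\label{thm:heawood}
Every connected det-extremal cubic graph other than $\HH$ contains two vertex-disjoint copies of $\HH^-$.
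\end{theorem}

Next we give the non-bipartite counterpart of Theorem~\ref{thm:fjls}.

\begin{theorem}\label{thm:orders}
A connected non-bipartite det-extremal cubic graph of order $n$ exists if and only if $n=28$ or $n$ is even and $n\ge34$. The graph of order $28$ is unique; it has a bridge and no triangle. Some graph of order $34$ is $2$-connected and contains a triangle.
\end{theorem}

For the total domatic number these results read as follows.

\begin{corollary}\label{cor:dt}
\leavevmode
\begin{itemize}
\item[\rm(i)] A connected cubic graph $G$ with no subgraph $\HH^-$ has $d_t(G)\ge2$. This applies whenever $G$ has no induced $6$-cycle.
\item[\rm(ii)] The orders of connected cubic graphs with $d_t=1$ are $14$, $26$, $28$ and all even integers from $34$ on.
\item[\rm(iii)] The least order of such a graph containing a triangle is $34$.
\end{itemize}
\end{corollary}

Part (i) contains the conditions of \cite{DHH} quoted above, the planar cubic case, and the upper bound on the girth in \cite{CKP}.

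We indicate what is taken from earlier work. For bipartite graphs, Theorem~\ref{thm:main} is in essence a signed form of the description of cubic Pfaffian bipartite graphs that follows from \cite{RST,McP}; see \cite[Theorem~2.1]{FJLS}. The bipartite case of Theorem~\ref{thm:heawood} is implicit in \cite{McC,FJLS}; compare \cite[Section~3]{Do}. The new content is the non-bipartite case. As in \cite{AAKSZ,CKP}, we pass to the bipartite double cover. We then decompose the cover in a way that respects its involution. The examples in \cite{AAKSZ} use copies of $\HH$ minus an edge much as we use negative edges. Graphs whose double cover is planar and $3$-connected were classified, without signs, by Maffucci \cite{Maf}, and plane graphs with two odd faces appear there too.

Section~\ref{sec:prelim} sets up signings and double covers. Sections~\ref{sec:structure}, \ref{sec:heawood} and \ref{sec:orders} prove Theorems~\ref{thm:main}, \ref{thm:heawood} and \ref{thm:orders}, in this order. Section~\ref{sec:config} gives a consequence for configurations.

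\section{Preliminaries}\label{sec:prelim}

Let $L$ be a signed bipartite multigraph with equally many black and white vertices. Once both classes are numbered, a perfect matching $M$ is a permutation. Let $\eps(M)$ be the sign of this permutation times the product of the signs of the edges of $M$. We call $L$ \emph{P\'olya} if $\eps$ is constant. This property depends neither on the numbering nor on switching. A bipartite graph is \emph{Pfaffian} if it has a P\'olya signing. With all edges positive, $\HH$ is P\'olya by Theorem~\ref{thm:3conn}.

If $D$ is an $M$-alternating cycle, then $\eps(M\mathbin\triangle D)=\eps(M)$ exactly when $D$ is good. So in a P\'olya multigraph every \emph{central} cycle, one whose deletion leaves a perfect matching, is good. Conversely, $L$ is P\'olya if for one perfect matching $N$ all $N$-alternating cycles are good.

\subsection{Basic observations}

The material in this subsection is standard. Throughout it, $L$ is a signed cubic bipartite multigraph. By K\H{o}nig's theorem, each edge of $L$ lies in one perfect matching and is avoided by another.

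\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[\rm(1)] Digons and $4$-cycles of $L$ are central. So if $L$ is P\'olya, then parallel edges have equal signs and all $4$-cycles are negative.
\item[\rm(2)] If $L$ is connected, any two P\'olya signings of $L$ differ by switching.
\item[\rm(3)] If $L$ is connected and plane, then it is P\'olya if and only if all its faces are good.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For a digon, take a perfect matching through one of its edges. A set $S$ of black vertices outside a $4$-cycle sends at most two edges to the cycle. Hence it has at least $|S|-2/3$ neighbors outside the cycle, and Hall's theorem applies.

(2) Fix a perfect matching $N$. Direct its edges from white to black and all other edges from black to white. Contracting $N$ gives a connected digraph with all in- and out-degrees $2$, so the orientation is strongly connected. Its directed cycles, which are the $N$-alternating cycles, therefore span the cycle space. Thus the two signings give every cycle the same sign.

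(3) By Kasteleyn's theorem \cite{Kas}, $L$ has a signing in which all faces are good, and every such signing is P\'olya. Now use (2).
\end{proof}

For $X\subseteq V(L)$, let $d(X)$ be the number of edges leaving $X$. The number leaving from black vertices minus the number leaving from white vertices is three times the excess of black over white vertices in $X$. Hence $d(X)\ne1$, and $X$ has equally many vertices of both colors if $d(X)\in\{2,4\}$. If $d(X)=3$, then all three edges leave from the same color, and this color has an excess of one in $X$.

A \emph{shore} is a set $X$ with $d(X)=3$ and $3\le|X|\le|V(L)|-3$. We call $L$ a \emph{brace} if it is connected, has at least six vertices, and has no shore. A brace has no $2$-edge cut, since removing an end of a cut edge from the larger side would give a shore. So a brace is simple and $3$-connected, and
\begin{equation}\label{eq:cut}
d(X)\ge4\quad\text{whenever}\quad 2\le|X|\le|V(L)|-2 .
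\end{equation}
For a nonempty set $S$ of black vertices we have $d(S\cup N(S))=3(|N(S)|-|S|)$. So \eqref{eq:cut} gives
\begin{equation}\label{eq:hall}
|N(S)|\ge|S|+2,\quad\text{unless $N(S)$ contains all white vertices.}
\end{equation}
Thus $L$ is a brace in the usual sense, that is, $2$-extendable \cite[3.1]{RST}.

By the theorem of \cite{RST,McP} in its trisum form (see also \cite{GK}), a Pfaffian brace is $\HH$ or is built from planar braces by repeatedly gluing three graphs along a common $4$-cycle and deleting some edges of that cycle. A \emph{trisector} is a set of two black and two white vertices whose deletion leaves at least three components. We need only the following consequence.

\begin{theorem}[\cite{RST,McP}]\label{thm:rst}
A Pfaffian brace is planar, is isomorphic to $\HH$, or has a trisector.
\end{theorem}

\subsection{Bipartite double covers}

The \emph{cover} $\widetilde G$ of a pregraph $G$ has a black vertex $v_0$ and a white vertex $v_1$ for each $v\in V(G)$. A link or loop $uv$ lifts to two edges $u_0v_1$ and $u_1v_0$. A semi-edge at $u$ lifts to a single edge $u_0u_1$. Signs are inherited. Thus $\widetilde G$ is a signed cubic bipartite multigraph, and a rung lifts to its unfolding. If $G$ is bipartite, then $\widetilde G$ consists of two copies of $G$. If $G$ is connected and non-bipartite, then $\widetilde G$ is connected.

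A \emph{polarity} of a signed bipartite multigraph is an involution on vertices and edges that preserves incidence and signs and exchanges the colors. The cover has a polarity $\sigma$ that exchanges $v_0$ with $v_1$ and exchanges the two lifts of each link or loop. Conversely, a signed cubic bipartite multigraph with a polarity is the cover of its quotient, in which the fixed edges become semi-edges.

We call $G$ \emph{extremal} if $\widetilde G$ is P\'olya. For a graph with all edges positive this means det-extremal, and for a bipartite pregraph it means P\'olya. Switching at $v$ corresponds to switching at $v_0$ and $v_1$, so it preserves extremality.

\begin{observation}\label{obs:short}
In an extremal pregraph, parallel links have the same sign, and so do all loops and semi-edges at one vertex. Every $4$-cycle is negative. There is no subgraph $K_4$ or $K_{2,3}$.
\end{observation}

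The first two statements follow from Lemma~\ref{lem:basic}(1). For the last, note that each of $K_4$ and $K_{2,3}$ has three $4$-cycles that cover every edge twice, so they cannot all be negative.

Suppose that $G$ has a positive digon on $x,y$ and links $ux,yv$ with $u,v\notin\{x,y\}$, possibly with $u=v$. To \emph{suppress} the digon is to delete $x$ and $y$ and add an edge $uv$ of sign $-s(ux)s(yv)$. The reverse step is to \emph{insert} a digon.

\begin{lemma}\label{lem:digon}
A pregraph is extremal if and only if the pregraph obtained by suppressing a positive digon is extremal.
\end{lemma}

\begin{proof}
Treat the two lifts in turn, so that we work in a bipartite multigraph. Number $x$ and $y$ last. A perfect matching that uses an edge of the digon corresponds to one that avoids $uv$, with the same $\eps$. A perfect matching that uses $ux$ and $yv$ corresponds to one that uses $uv$. The permutation then changes by a transposition, and the sign of $uv$ compensates for this.
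\end{proof}

\begin{lemma}\label{lem:fano}
The extremal pregraphs whose cover is a signing of $\HH$ are the switchings of $\HH'$ with all edges of the same sign.
\end{lemma}

\begin{proof}
A polarity of $\HH$ is a polarity of the Fano plane, so it is given by a nondegenerate symmetric bilinear form on $\mathbb F_2^3$. Such a form has an orthonormal basis. The orthogonality relation on the seven nonzero vectors is then $\HH'$: the basis vectors form the triangle, and the three vectors of weight $2$ carry the semi-edges.

By Lemma~\ref{lem:basic}(2), the P\'olya signings of $\HH$ are those of the form $s(xy)=f(x)f(y)$ with $f\colon V(\HH)\to\{\pm1\}$. Both constant signings have this form. If such a signing is $\sigma$-invariant, then $f(x)f(\sigma x)$ is a constant $c$, by connectivity. Switching at the vertices $v$ with $f(v_0)=-1$ then gives every edge of the quotient the sign $c$.
\end{proof}

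\section{Sums of pregraphs and proof of Theorem~\ref{thm:main}}\label{sec:structure}

Subsections~\ref{sub:cuts} and \ref{sub:tri} treat the operations, and Subsection~\ref{sub:planar} treats the planar pieces. Subsection~\ref{sub:proof} combines them.

\subsection{Bridges and shores}\label{sub:cuts}

\begin{lemma}\label{lem:bridge}
Let $uv$ be a bridge of a connected pregraph $G$. For $t=\pm1$, let $G_u^t$ and $G_v^t$ be the components of $G-uv$ with a new semi-edge of sign $t$ at $u$ and at $v$, respectively. Then $G$ is extremal if and only if, for some $t$, both $G_u^t$ and $G_v^{-t}$ are extremal.
\end{lemma}

\begin{proof}
A perfect matching $M$ of $\widetilde G$ contains both lifts of $uv$ or neither. In the first case replace them by the new edges $u_0u_1$ and $v_0v_1$. This changes the permutation by a transposition and multiplies the product of signs by $t\cdot(-t)=-1$. In this way $M$ corresponds to a pair $(M_u,M_v)$ of perfect matchings of the covers of $G_u^t$ and $G_v^{-t}$, in which both or neither of the new edges is used. Every such pair occurs, and $\eps(M)=\eps(M_u)\eps(M_v)$. This proves the ``if'' part.

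If $G$ is extremal, then $\eps(M_u)$ depends only on whether $M_u$ uses $u_0u_1$. Choose $t$ so that the two values agree. Then $\eps(M_u)$ is constant, and hence so is $\eps(M_v)$.
\end{proof}

Let $L$ be a signed cubic bipartite multigraph, and let $X$ be a set left by exactly three edges $e_1,e_2,e_3$. Let $L/X$ be obtained by shrinking $X$ to one vertex and keeping all signs. Let $L_X$ be obtained by shrinking the complement of $X$ to one vertex and making $e_1,e_2,e_3$ positive. Then $L$ is a vertex-sum of $L/X$ and $L_X$.

\begin{lemma}\label{lem:3cut}
\leavevmode
\begin{itemize}
\item[\rm(1)] If $L_X$ is P\'olya, then $L$ is P\'olya if and only if $L/X$ is.
\item[\rm(2)] If $L$ is P\'olya, then $L_X$ is P\'olya after switching $L$ at suitable vertices of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
A perfect matching $M$ of $L$ contains exactly one $e_i$. So it is the union of perfect matchings $M'$ of $L/X$ and $M''$ of $L_X$ through the same $e_i$, and every such pair occurs. If the two new vertices get the same number, the permutation of $M$ is the composite of those of $M'$ and $M''$. Thus $\eps(M)=\eps(M')\eps(M'')$ for suitable numberings, and (1) follows.

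If $L$ is P\'olya, then $\eps(M'')$ has a value $t_i$ that depends only on the edge $e_i\in M''$. If $e_i$ and $e_j$ have the same end in $X$, they are parallel in $L_X$, so $t_i=t_j$. Switch $L$ at the vertices of $X$ incident with an edge $e_i$ that has $t_i=-1$. Up to a constant, this multiplies $\eps(M'')$ by $t_i$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:vsum}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $G$ be a vertex-sum of $G_1$ and an extremal bipartite pregraph $B$. Then $G$ is extremal if and only if $G_1$ is.
\item[\rm(2)] Let $G$ be a connected, bridgeless, non-bipartite extremal pregraph whose cover $L$ has a shore. Then $L$ has a shore $X$ that is disjoint from $\sigma X$, so that $L[X]$ projects isomorphically onto a subgraph $F$ of $G$. After switching at vertices of $F$, the pregraph $G$ is a vertex-sum of $G/F$ and $L_X$. Both are extremal, and $G/F$ is non-bipartite.
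\end{itemize}
\end{lemma}

Here $G/F$ is obtained by deleting the edges of $F$ and identifying its vertices.

\begin{proof}
(1) The cover of $G$ contains two disjoint copies of $B-y$, and shrinking both gives the cover of $G_1$. Apply Lemma~\ref{lem:3cut}(1) twice.

(2) The complement of a shore is a shore, so we can choose a shore $X$ with $|X|\le|V(L)|/2$. Suppose that $X$ meets $\sigma X$. Then $X\cap\sigma X$ and $X\cup\sigma X$ are nonempty, proper, $\sigma$-invariant subsets of $V(L)$. The edges leaving such a set are the lifts of an edge cut of $G$, so there are at least four of them. This contradicts the submodular inequality
\[
d(X\cap\sigma X)+d(X\cup\sigma X)\le d(X)+d(\sigma X)=6 .
\]
Hence $X$ and $\sigma X$ are disjoint. The switching in Lemma~\ref{lem:3cut}(2) can therefore be done in $G$, and it makes $L_X$ P\'olya. By (1), $G/F$ is extremal. It is non-bipartite because a vertex-sum of bipartite pregraphs is bipartite.
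\end{proof}

\subsection{Trisectors}\label{sub:tri}

In this subsection $C$ is a $4$-cycle $b_1w_1b_2w_2$ with vertex set $Z$, where $b_1,b_2$ are black. The first lemma is the easy direction of the theorem of \cite{RST,McP}, with the signs recorded.

\begin{lemma}\label{lem:trisum}
Let $L_1,L_2,L_3$ be P\'olya cubic bipartite multigraphs, any two of which intersect exactly in the signed cycle $C$. Then $(L_1\cup L_2\cup L_3)-E(C)$ is P\'olya.
\end{lemma}

\begin{proof}
We show that the union itself is P\'olya. By Lemma~\ref{lem:basic}(1), each $L_i-Z$ has a perfect matching $N_i$. Let $N=N_1\cup N_2\cup N_3\cup\{b_1w_1,b_2w_2\}$, and let $D$ be an $N$-alternating cycle. If $D$ contains at most one of $b_1w_1$ and $b_2w_2$, then it lies in one $L_i$ and is good.

Otherwise $D$ consists of these two edges, a path $P$ from $w_1$ to $b_2$, and a path $Q$ from $w_2$ to $b_1$. Let $D_P$ arise from $D$ by replacing $Q$ with the edge $w_2b_1$ of $C$, and let $D_Q$ arise by replacing $P$ with $w_1b_2$. Each of $D_P$, $D_Q$ and $C$ is $N$-alternating and lies in one $L_i$, so it is good. Since $s(D)s(C)=s(D_P)s(D_Q)$ and $|D|+|C|=|D_P|+|D_Q|$, the cycle $D$ is good too.
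\end{proof}

\begin{lemma}\label{lem:trisector}
Let $Z=\{b_1,b_2,w_1,w_2\}$ be a trisector of a P\'olya brace $L$.
\begin{itemize}
\item[\rm(1)] $Z$ is independent, and $L-Z$ has exactly three components $K_1,K_2,K_3$. Each vertex of $Z$ has exactly one neighbor in each $K_i$.
\item[\rm(2)] Let $L_i$ be $L[K_i\cup Z]$ together with the four new edges of $C$. These edges can be signed so that $L_1,L_2,L_3$ are all P\'olya. No other signing of them makes any $L_i$ P\'olya.
\item[\rm(3)] Each $K_i$ is $2$-connected, and each $L_i$ is a brace.
\item[\rm(4)] Every $4$-cycle of $L$, and every trisector other than $Z$, lies in one $K_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A component of $L-Z$ is not a single vertex, because $L$ is simple and $Z$ has only two vertices of each color. By \eqref{eq:cut}, each component is left by at least four edges. At most twelve edges leave $Z$. So $Z$ is independent, there are three components, and $d(K_i)=4$ for each $i$. If $z\in Z$ had two neighbors in $K_i$, then $d(K_i\cup\{z\})\le3$, against \eqref{eq:cut}.

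(2) Each $L_j$ is cubic, so $K_j$ has a perfect matching $N_j$ by Lemma~\ref{lem:basic}(1). We claim that for all $p,q\in\{1,2\}$ the graph $L[K_j\cup\{b_p,w_q\}]$ has a perfect matching $R_j(p,q)$. Let $x$ and $y$ be the neighbors of $b_p$ and $w_q$ in $K_j$. If $K_j-x-y$ has no perfect matching, then some set $S$ of its black vertices has fewer than $|S|$ neighbors in it. The only other possible neighbors of $S$ in $L$ are $x$ and $w_{3-q}$. So $|N(S)|\le|S|+1$ and $w_q\notin N(S)$, against \eqref{eq:hall}. This proves the claim.

Consider a perfect matching of $L\cup C$ that contains $N_j$ and $b_pw_q$. To \emph{exchange $b_pw_q$ in $K_j$} is to replace these edges by $R_j(p,q)$. This multiplies $\eps$ by $s(b_pw_q)\lambda_j(p,q)$, where $\lambda_j(p,q)=\pm1$ depends neither on the rest of the matching nor on the signs of $C$.

Start from $N_1\cup N_2\cup N_3\cup\{b_pw_q,b_{3-p}w_{3-q}\}$. Exchange the first edge of $C$ in $K_j$ and the second in $K_k$, where $k\ne j$. The result is a perfect matching of $L$. As $L$ is P\'olya, $\lambda_j(p,q)\lambda_k(3-p,3-q)$ is the same for all $j\ne k$. Comparing two values of $j$, with $k$ the third index, shows that $\lambda_j(p,q)$ does not depend on $j$. Give $b_pw_q$ this sign. Then all exchanges preserve $\eps$.

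Now let $\{i,j,k\}=\{1,2,3\}$, and extend a perfect matching of $L_i$ by $N_j\cup N_k$. It has at most two edges in $C$. Exchanging one in $K_j$ and the other in $K_k$ gives a perfect matching of $L$ with the same $\eps$. Hence $L_i$ is P\'olya. Conversely, if $L_i$ is P\'olya, then exchanges in $K_i$ preserve $\eps$, which forces $s(b_pw_q)=\lambda_i(p,q)$.

(3) Suppose that a bridge of $K_i$ splits it into $P$ and $Q$. Then $d(P)+d(Q)=6$, so $P$ and $Q$ are single vertices by \eqref{eq:cut}. Thus $L_i=K_{3,3}$, contrary to (2) and Observation~\ref{obs:short}. So $K_i$ is bridgeless, and since it is subcubic, it is $2$-connected.

Consider the cut of a shore of $L_i$. If $Z$ lies on one side, the other side is a shore of $L$, which is impossible. Otherwise the cut contains two edges of $C$, and so at most one edge of $K_i$. Then $K_i$ lies on one side, and the other side consists of at least three vertices of $Z$. These send three further edges to $K_i$, a contradiction.

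(4) By (3), no vertex of $K_i$ has two neighbors in $Z$. With (1), this shows that no $4$-cycle meets $Z$.

Let $Z'\ne Z$ be a trisector. By (1), the three neighbors of a vertex of $Z'$ lie in different components of $L-Z'$. As $K_i$ is $2$-connected, it cannot contain exactly one vertex of $Z'$. So some $K_i$, say $K_3$, avoids $Z'$. Then $K_3\cup(Z\setminus Z')$ lies in one component of $L-Z'$. Any other component $K'$ of $L-Z'$ avoids $Z\cup K_3$, so we may assume $K'\subseteq K_1$. Every vertex of $Z'$ has a neighbor in $K'$, so $Z'\subseteq K_1\cup Z$. Hence $K_2\cup K_3\cup(Z\setminus Z')$ lies in one component of $L-Z'$. A vertex of $Z\cap Z'$ would have two neighbors in this component. Therefore $Z'\subseteq K_1$.
\end{proof}

\subsection{Planar covers}\label{sub:planar}

\begin{lemma}\label{lem:planar}
\leavevmode
\begin{itemize}
\item[\rm(1)] Pregraphs of types \textup{(B1)} and \textup{(B2)} are extremal.
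\item[\rm(2)] An extremal pregraph whose cover is a planar brace is of type \textup{(B1)} or \textup{(B2)}.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $G$ be of type (B1). If it has no semi-edge and no odd face, it is bipartite and Lemma~\ref{lem:basic}(3) applies. Otherwise mark the tip of each semi-edge and one point inside each odd face. The double cover of the sphere branched at the two marked points is a sphere, and the preimage of $G$ is a connected plane multigraph $L$. An even face lifts to two faces of the same length and sign. An odd face lifts to one positive face whose length is $2$ modulo $4$. So all faces of $L$ are even and good, and $L$ is bipartite. A semi-edge, or the boundary of an odd face, lifts to an odd walk between the two preimages of a vertex. Hence the covering involution exchanges the colors, and $L=\widetilde G$. Apply Lemma~\ref{lem:basic}(3).

Let $G$ be of type (B2). Gluing the disc to its mirror image gives a drawing of $\widetilde G$ in the sphere. A face that crosses the mirror is formed by the lifts of two consecutive semi-edges $e,e'$, a walk of some length $\ell$ between them, and the mirror image of this walk. It has length $2\ell+2$ and sign $s(e)s(e')$. So it is good exactly when $s(e)s(e')=(-1)^\ell$. For all consecutive pairs together, this is the rule in (B2). The other faces are copies of the faces that avoid the boundary. Again Lemma~\ref{lem:basic}(3) applies.

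(2) Let $L=\widetilde G$. By Mani's theorem \cite{Mani}, a $3$-connected planar graph is the graph of a convex polytope whose isometries induce all automorphisms of the graph. Project from the centroid. We obtain a drawing of $L$ in the sphere in which $\sigma$ is a half-turn, a reflection or the antipodal map. No vertex is fixed, and each invariant edge or face has a fixed point in its interior. All faces are good by Lemma~\ref{lem:basic}(3).

Suppose that $\sigma$ is a half-turn. Each of the two poles lies inside a fixed edge or inside an invariant face. In the second case the face has odd half-length, since $\sigma$ exchanges the colors. In the quotient sphere, each pole therefore gives a semi-edge or an odd face. All other faces come from exchanged pairs of faces of $L$, so they are even and good. Thus $G$ is of type (B1).

Suppose that $\sigma$ is a reflection. The edges that meet the mirror are exactly the fixed edges, and one hemisphere gives a drawing of $G$ in a disc. Without its semi-edges, $G$ is a subgraph of $L$ and so is bipartite. By the computation in (1), $G$ is of type (B2).

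Finally, suppose that $\sigma$ is antipodal, and let $n=|V(G)|$. Then $L$ has $3n$ edges and $n+2$ faces, none of them invariant. Choose one face from each antipodal pair. The chosen faces cover each antipodal pair of edges exactly twice, so their total length is $3n$ and the product of their signs is $+1$. As they are good, this product is also $(-1)^{3n/2+(n+2)/2}=-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

By Theorem~\ref{thm:ckp}, it suffices to prove the following more general statement.

\begin{theorem}\label{thm:signed}
A connected pregraph is extremal if and only if it belongs to $\cS$.
\end{theorem}

\begin{proof}
Basic pregraphs are extremal by Lemmas~\ref{lem:fano} and \ref{lem:planar}(1) and the fact that $\HH$ is P\'olya. Operations (O1) and (O2) preserve extremality by Lemmas~\ref{lem:bridge} and \ref{lem:vsum}(1). For the other three we use Lemma~\ref{lem:trisum} in the cover. In (O3), we apply it at each of the two disjoint lifts of the $4$-cycle in $\widetilde G_1$, each time with copies of $G_2$ and $G_3$. In (O4), we apply it to $\widetilde G_1,\widetilde G_2,\widetilde G_3$ at the unfolding. In (O5), we apply it at the unfolding to $\widetilde G_1$ and the two lifts of $B$. So all members of $\cS$ are extremal.

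Conversely, let $G$ be connected and extremal. We treat bipartite pregraphs first and then the rest, each by induction on $|V(G)|$.

\medskip\noindent\textbf{The bipartite case.}
If $G$ is planar, which is so when $|V(G)|\le4$, then it is of type (B1) by Lemma~\ref{lem:basic}(3). If $G$ has a shore, then by Lemma~\ref{lem:3cut} a switching of $G$ is a vertex-sum of two smaller P\'olya multigraphs. Otherwise $G$ is a non-planar brace, and Theorem~\ref{thm:rst} applies. If $G$ is a signing of $\HH$, then it is a switching of the positive one by Lemma~\ref{lem:basic}(2). If $G$ has a trisector, then it is a trisum of three smaller P\'olya braces by Lemma~\ref{lem:trisector}. In each case $G\in\cS$.

\medskip\noindent\textbf{The non-bipartite case.}
Let $L=\widetilde G$. If $G$ has a bridge, make it positive by switching at all vertices on one side, and use Lemma~\ref{lem:bridge} and induction. So assume that $G$ is bridgeless.

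If $G$ has one vertex, its edges have equal signs by Observation~\ref{obs:short}. It is then of type (B1) or (B2), according as it has a loop or not. If $G$ has two vertices, it is a digon with a semi-edge at each vertex. The digon is positive. The semi-edges have opposite signs, because the unfolding of a rung is a $4$-cycle of $L$. So $G$ is of type (B2).

Now let $|V(L)|\ge6$. If $L$ has a shore, then $G\in\cS$ by Lemma~\ref{lem:vsum}(2), the bipartite case and induction. So assume that $L$ is a brace. If it is planar or a signing of $\HH$, use Lemma~\ref{lem:planar}(2) or Lemma~\ref{lem:fano}. By Theorem~\ref{thm:rst} we may assume that $L$ has a trisector $Z$. Take $C$, $K_i$ and $L_i$ as in Lemma~\ref{lem:trisector}. Each $L_i$ belongs to $\cS$ by the bipartite case.

Suppose first that $\sigma Z=Z$. Then $\sigma$ permutes $K_1,K_2,K_3$, and it preserves the signs of $C$ by the uniqueness in Lemma~\ref{lem:trisector}(2). So $C$ is the unfolding of a rung. If $\sigma K_i=K_i$, then $L_i$ is the cover of a smaller connected extremal pregraph $G_i$ that contains this rung. If all three components are invariant, then $G$ is a rung-sum of $G_1,G_2,G_3$. Otherwise we may assume $\sigma K_1=K_1$ and $\sigma K_2=K_3$, and then $G$ is a folded sum of $G_1$ and $L_2$. Either way $G\in\cS$ by induction.

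Suppose next that $\sigma Z\ne Z$. By Lemma~\ref{lem:trisector}(4) we may assume $\sigma Z\subseteq K_3$, and so $Z\subseteq\sigma K_3$. The set $X=Z\cup K_1\cup K_2$ is connected and avoids $\sigma Z$. Hence it lies in the component $\sigma K_3$ of $L-\sigma Z$, that is, $X\cap\sigma X=\emptyset$.

It follows that $\sigma Z$ is a trisector of the P\'olya brace $L_3$, and that $\sigma K_1$ and $\sigma K_2$ are two of its components. Apply Lemma~\ref{lem:trisector} to it. As $\sigma L_1$ is P\'olya, uniqueness shows that the new $4$-cycle is $\sigma C$, signs included. The third piece is
\[
L'=\bigl(L-(K_1\cup K_2\cup\sigma K_1\cup\sigma K_2)\bigr)\cup C\cup\sigma C .
\]
It is a P\'olya brace, and $\sigma$ is a polarity of it. Its quotient $G_1$ is a smaller connected extremal pregraph in which $C$ projects to a $4$-cycle. Now $G$ is a trisum of $G_1,L_1,L_2$, so $G\in\cS$ by induction.
\end{proof}

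\begin{remark}\label{rem:realize}
Take any member of $\cS$. Remove each semi-edge by a bridge-sum with a one-vertex pregraph that has a loop and a semi-edge of the opposite sign. Insert a digon in each negative edge, so that all edges become positive (Lemma~\ref{lem:digon}). Finally, take vertex-sums with $\HH$ at a set of vertices that meets all loops and digons. The result is a connected simple cubic graph with total domatic number $1$.
\end{remark}

\section{Heawood subgraphs and proof of Theorem~\ref{thm:heawood}}\label{sec:heawood}

The idea is that the braces other than $\HH$ have many $4$-cycles, and each $4$-cycle needs a negative edge.

\begin{lemma}\label{lem:squares}
Let $L$ be a P\'olya brace that is not a signing of $\HH$.
\begin{itemize}
\item[\rm(1)] $L$ has a $4$-cycle, and every $4$-cycle is disjoint from another one.
\item[\rm(2)] If a set of two vertices meets all $4$-cycles, then $L$ is the cube.
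\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the order. Suppose that $L$ has a trisector. Each $L_i$ in Lemma~\ref{lem:trisector} is a smaller P\'olya brace containing the $4$-cycle $C$, so it is not $\HH$. By induction each $K_i$ contains a $4$-cycle. Then (2) is vacuous, and (1) follows from Lemma~\ref{lem:trisector}(4).

Otherwise $L$ is planar, and by Euler's formula it has at least six faces of length $4$. A $4$-cycle is left by four edges, and $L$ has no edge cut of size at most $2$. So the cycle bounds a face and meets at most four other faces. This gives (1). If two vertices meet all $4$-cycles, then one of them lies on three faces of length $4$. As $L$ has no $K_{2,3}$, these faces cover seven vertices and nine edges. At most three edges leave these seven vertices, so $L$ has eight vertices by \eqref{eq:cut}. Hence $L$ is the cube.
\end{proof}

Call a subgraph of a pregraph \emph{plain} if it is a simple graph with all edges positive.

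\begin{lemma}\label{lem:plainshore}
Let $X$ be a shore of a connected P\'olya cubic bipartite multigraph $L$. If $L[X]$ is plain, then it contains $\HH^-$.
\end{lemma}

\begin{proof}
We may assume that no shore is properly contained in $X$. A shore with three vertices contains a digon, so $|X|\ge5$. Let $y$ be the new vertex of $L_X$. A shore of $L_X$ that avoids $y$ would be a shore of $L$ properly contained in $X$. So $L_X$ is a brace, and it has a P\'olya signing by Lemma~\ref{lem:3cut}(2). By Lemma~\ref{lem:basic}(1), the plain graph $L[X]$ has no $4$-cycle. Thus $y$ meets all $4$-cycles of $L_X$, and $L_X$ is $\HH$ by Lemma~\ref{lem:squares}(1).
\end{proof}

An \emph{end-block} of a connected multigraph $M$ is a bridgeless component of $M-e$, where $e$ is a bridge. If $M$ has a bridge, then it has two disjoint end-blocks.

\begin{lemma}\label{lem:endblock}
Every plain end-block $R$ of a connected extremal cubic multigraph contains $\HH^-$.
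\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bridge}, adding one semi-edge to $R$, at a vertex $u$, gives a bridgeless extremal pregraph. Its cover $L$ is simple, and only the edge $u_0u_1$ can be negative. If $L$ has a shore, take $X$ as in Lemma~\ref{lem:vsum}(2). Then $L[X]$ is isomorphic to a subgraph of $R$ and is plain, so Lemma~\ref{lem:plainshore} applies. Otherwise $L$ is a brace in which $u_0$ meets all $4$-cycles, so $L$ is a signing of $\HH$ by Lemma~\ref{lem:squares}(1). This contradicts Lemma~\ref{lem:fano}, as $\HH'$ has three semi-edges.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $z$ be a vertex of a connected non-bipartite extremal cubic multigraph $M$. If $M-z$ is plain, then it contains $\HH^-$.
\end{lemma}

\begin{proof}
We use induction on $|V(M)|$. If $M$ has a bridge, apply Lemma~\ref{lem:endblock} to an end-block that avoids $z$. So let $M$ be bridgeless. It then has at least four vertices. Let $L=\widetilde M$.

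Suppose that $L$ has a shore, and take $X$ and $F$ as in Lemma~\ref{lem:vsum}(2). If $z\notin V(F)$, then Lemma~\ref{lem:plainshore} gives a copy of $\HH^-$ in $F$. If $z\in V(F)$, apply induction to $M/F$ and its new vertex. This is allowed because $M/F$ has no semi-edge, and switching at vertices of $F$ does not change the plain graph $M-V(F)$.

Otherwise $L$ is a brace. It is not $\HH$, since $|V(M)|$ is even. Every $4$-cycle of $L$ has a negative edge and so meets $\{z_0,z_1\}$. By Lemma~\ref{lem:squares}(2), $L$ is the cube. Then $M$ is simple with four vertices, so $M=K_4$. This contradicts Observation~\ref{obs:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heawood}]
Let $G$ be a connected det-extremal cubic graph with all edges positive. Suppose that $G$ is bipartite. If it has a shore, apply Lemma~\ref{lem:plainshore} to the shore and to its complement. Otherwise $G$ is a brace without $4$-cycles, so $G=\HH$ by Lemma~\ref{lem:squares}(1).

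Suppose that $G$ is non-bipartite. By Lemma~\ref{lem:avoid} it contains a copy $F$ of $\HH^-$. Then $G$ is a vertex-sum of $G/F$ and $\HH$. So $G/F$ is non-bipartite, and it is extremal by Lemma~\ref{lem:vsum}(1). Applying Lemma~\ref{lem:avoid} to $G/F$ and its new vertex gives a second copy of $\HH^-$, disjoint from $F$.
\end{proof}

\section{Orders and proof of Theorem~\ref{thm:orders}}\label{sec:orders}

We call loops and digons \emph{short cycles}. In a connected cubic multigraph other than the triple edge, the short cycles are pairwise vertex-disjoint. Since $\HH$ has girth $6$, the three vertices of degree $2$ in $\HH^-$ are at mutual distance at least $4$.

\subsection{Constructions}\label{sub:constr}

Let $M$ be a connected plane cubic multigraph with all edges positive. Suppose that it has exactly two odd faces, and that all other faces have length $2$ modulo $4$. Then $M$ is of type (B1). If $M$ has $k$ short cycles, take a vertex-sum with $\HH$ at one vertex of each. By Theorem~\ref{thm:signed}, this gives a connected non-bipartite det-extremal cubic graph of order $|V(M)|+12k$.

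We obtain six such multigraphs $M$ by inserting digons in the following plane multigraphs.
\begin{itemize}
\item $D$ consists of two loops joined by a bridge.
\item $P_r$ consists of the paths $pa_1\cdots a_rq$ and $pb_1\cdots b_rq$, the edges $a_ib_i$ for $1\le i\le r$, and the edge $pq$.
\item $Q$ consists of a triangle $tab$, a $5$-cycle $a'xyb'w$, two more vertices $o$ and $c$, the edges $aa'$, $bb'$, $cx$, $cy$, $cw$, $ot$, and a loop at $o$. The triangle is drawn inside the $5$-cycle with $ab$ and $xy$ on a common face. The vertex $o$ lies inside the triangle, and $c$ lies outside the $5$-cycle.
\end{itemize}
Inserting a digon in an edge adds $2$ to the length of the face on each side of that edge. This gives the following table; see also Figure~\ref{fig:examples}.

\begin{center}
\begin{tabular}{cllccc}
\hline
start & digons inserted in & face lengths & $|V(M)|$ & $k$ & order\\
\hline
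$D$ & one loop & $1,2,3,6$ & $4$ & $2$ & $28$\\
$P_2$ & $pq$ and $a_2b_2$ & $2,2,3,5,6,6,6$ & $10$ & $2$ & $34$\\
$Q$ & $cw$ & $1,2,3,6,6,6,6,6$ & $12$ & $2$ & $36$\\
$P_4$ & $a_2b_2$ and $a_4b_4$ & $2,2,3,5,6,6,6,6,6$ & $14$ & $2$ & $38$\\
$D$ & one loop and the bridge & $1,2,2,3,10$ & $6$ & $3$ & $42$\\
$D$ & one loop once, the other twice & $2,2,2,3,5,10$ & $8$ & $3$ & $44$\\
\hline
\end{tabular}
\end{center}

In the last row the two digons in the same loop are placed one after the other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\begin{scope}
\node[v] (p) at (-1.2,0) {}; \node[v] (q) at (1.2,0) {};
\node[v] (a1) at (-0.4,0.5) {}; \node[v] (b1) at (-0.4,-0.5) {};
\node[v] (a2) at (0.4,0.5) {}; \node[v] (b2) at (0.4,-0.5) {};
\draw (p)--(a1)--(a2)--(q)--(b2)--(b1)--(p) (a1)--(b1);
\draw[dashed,thick] (a2)--(b2);
\draw[dashed,thick] (p) .. controls (-1.2,1.5) and (1.2,1.5) .. (q);
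\end{scope}
\begin{scope}[shift={(3.8,0)}]
\node[v] (A) at (-1.1,0) {}; \node[v] (B) at (1.1,0) {};
\node[v] (w) at (0,-1.1) {}; \node[v] (x) at (-0.7,1) {};
\node[v] (y) at (0.7,1) {}; \node[v] (c) at (0,1.6) {};
\node[v] (a) at (-0.55,0.35) {}; \node[v] (b) at (0.55,0.35) {};
\node[v] (t) at (0,-0.7) {}; \node[v] (o) at (0,-0.2) {};
\draw (A)--(x)--(y)--(B)--(w)--(A)--(a)--(b)--(B);
\draw (a)--(t)--(b) (t)--(o) (x)--(c)--(y);
\draw (0,-0.02) circle (0.18);
\draw[dashed,thick] (c) .. controls (2.4,1.6) and (2.2,-1.3) .. (w);
\end{scope}
\begin{scope}[shift={(8.7,0)}]
\node[v] (p) at (-2,0) {}; \node[v] (q) at (2,0) {};
\foreach \i/\xx in {1/-1.2,2/-0.4,3/0.4,4/1.2}{
 \node[v] (a\i) at (\xx,0.5) {}; \node[v] (b\i) at (\xx,-0.5) {};}
\draw (p)--(a1)--(a2)--(a3)--(a4)--(q)--(b4)--(b3)--(b2)--(b1)--(p);
\draw (a1)--(b1) (a3)--(b3);
\draw[dashed,thick] (a2)--(b2) (a4)--(b4);
\draw (p) .. controls (-2,1.6) and (2,1.6) .. (q);
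\end{scope}
\end{tikzpicture}
\caption{The multigraphs $P_2$, $Q$ and $P_4$; digons are inserted in the dashed edges}
\label{fig:examples}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:orders}}

\begin{lemma}\label{lem:small}
The only connected non-bipartite det-extremal cubic graph with at most $32$ vertices is the graph in the first row of the table.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. By Theorem~\ref{thm:heawood}, it contains two disjoint copies of $\HH^-$. Shrink them to vertices $z$ and $z'$. By Lemma~\ref{lem:vsum}(1), we obtain a connected non-bipartite extremal multigraph $M$ with all edges positive and at most $8$ vertices. It has no $4$-cycle by Observation~\ref{obs:short}, and it is too small to contain $\HH^-$. Every short cycle of $M$ contains $z$ or $z'$, so there are at most two. By Lemma~\ref{lem:avoid}, no vertex meets all short cycles, so there are exactly two.

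Suppose that $M$ is bridgeless. Then both short cycles are digons. Moreover $|V(M)|\ge6$, since the bridgeless cubic multigraph with four vertices and two digons is bipartite. Suppress both digons. By Lemma~\ref{lem:digon}, the result is a bridgeless non-bipartite extremal cubic multigraph with two or four vertices. The only candidate is $K_4$, which Observation~\ref{obs:short} excludes.

So $M$ has a bridge. By Lemma~\ref{lem:endblock}, each end-block contains a short cycle. Hence there are exactly two end-blocks, each with exactly one short cycle. Any other $2$-edge-connected component of $M$ is simple and is incident with exactly two bridges. It would have $4$ vertices and $5$ edges, or $6$ vertices and $8$ edges. This is impossible, because graphs on $4$ and $6$ vertices without a $4$-cycle have at most $4$ and $7$ edges. Thus $M$ consists of two end-blocks joined by a bridge.

Let $R$ be an end-block. It has odd order at most $7$, and exactly one of its vertices has degree $2$ in $R$. If $R$ has a loop, then it is a single vertex with a positive loop. Otherwise it has one digon, which avoids the vertex of degree $2$ because $R$ is bridgeless and of odd order. Suppress the digon. The resulting end-block $R'$ has exactly one negative edge, and it has $1$, $3$ or $5$ vertices.

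Suppose that $R'$ has more than one vertex. It has no loop, as it is bridgeless. It has no digon, since a digon would be a second short cycle of $R$ or would consist of two edges of different signs. So $R'$ is a simple graph with degrees $2,3,3,3,3$. Its complement is the disjoint union of an edge and a path on three vertices, so $R'$ contains $K_{2,3}$. This contradicts Observation~\ref{obs:short}. Hence $R'$ is a single vertex with a negative loop.

After these suppressions, $M$ has become a signing of $D$. By Lemma~\ref{lem:bridge} and Observation~\ref{obs:short}, its two loops have opposite signs. So $M$ is $D$ with a digon inserted in exactly one loop. One of $z,z'$ carries the remaining loop, and the other lies on the digon. The two vertices of the digon are exchanged by an automorphism of $M$. Also, the stabilizer of a vertex of $\HH$ permutes the three neighbors of that vertex arbitrarily. Therefore $G$ is determined up to isomorphism.
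\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
The table gives the orders $28$, $34$, $36$, $38$, $42$ and $44$. A further vertex-sum with $\HH$ adds $12$ vertices and keeps the graph connected, simple, non-bipartite and det-extremal. This gives order $40$, and then every even order above $44$. Lemma~\ref{lem:small} excludes all other orders and gives uniqueness at $28$. In particular, the graph of order $28$ is the one found in \cite{CKP}.

This graph has a bridge. Every cycle of the multigraph $M$ in the first row passes through a vertex that is replaced by $\HH^-$. So every cycle of the graph lies in a copy of $\HH^-$ or contains a path of length at least $4$ in one, and there is no triangle. The graph of order $34$ in the table is bridgeless, hence $2$-connected, and it contains the triangle $pa_1b_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dt}]
We use Theorem~\ref{thm:ckp} throughout. The first statement of (i) follows from Theorem~\ref{thm:heawood}. For the second, take a $6$-cycle in a copy of $\HH^-$ in $G$. It has no chord in that copy. Any other chord would join two vertices that have degree $2$ in the copy, but these are at distance at least $4$ there. So the cycle is induced in $G$. Part (ii) combines Theorems~\ref{thm:fjls} and \ref{thm:orders}, and part (iii) follows from Theorem~\ref{thm:orders}.
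\end{proof}

\section{A consequence for configurations}\label{sec:config}

A \emph{$3$-configuration} is a system of points and lines in which each line has three points, each point is on three lines, and two points share at most one line. It is \emph{blocking set free} if every $2$-coloring of its points leaves a monochromatic line. A \emph{polarity} $\pi$ of it is an incidence-preserving involution that exchanges points and lines, and a point $p$ is \emph{absolute} if it lies on $\pi(p)$. Theorem~\ref{thm:fjls} was proved in order to find the orders of connected blocking set free $3$-configurations. Theorem~\ref{thm:orders} answers the same question in the presence of a polarity without absolute points.

\begin{corollary}
There is a connected blocking set free $3$-configuration on $n$ points that has a polarity without absolute points if and only if $n=28$ or $n$ is even and $n\ge34$.
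\end{corollary}

\begin{proof}
Given such a configuration, join points $p$ and $q$ when $q$ lies on $\pi(p)$. This defines a cubic graph $G$ of order $n$ whose neighborhoods are the lines. The incidence graph of the configuration is $\widetilde G$, so $G$ is connected and non-bipartite. Being blocking set free means exactly that $d_t(G)=1$.

Conversely, a connected non-bipartite cubic graph with $d_t=1$ has no $4$-cycle. Its neighborhoods are therefore the lines of a connected blocking set free $3$-configuration, and $p\mapsto N(p)$ defines a polarity without absolute points. Now apply Theorems~\ref{thm:ckp} and \ref{thm:orders}.
\end{proof}

\end{document}
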